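# Poisson–Kitaev models for arbitrary Manin triples and closed surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spies proved that the observables of a Poisson–Kitaev model form the Poisson algebra of functions on a moduli space of flat connections. He assumes that the surface has boundary and that the structure group factorizes globally. We remove both assumptions, at singular points as well as smooth ones. We also extend his decoupling of the Fock–Rosly bracket to non-global doubles. Two counterexamples show that the verbatim extensions of his theorem are false, so his definitions have to be refined.

## 1. Introduction

Let $D$ be a Lie group whose Lie algebra $\mathfrak d$ has a nondegenerate Ad-invariant symmetric form $\langle\,,\rangle$. Let $A,B\subset D$ be Lie subgroups whose Lie algebras $\mathfrak a,\mathfrak b$ are complementary and Lagrangian. The double is *global* if multiplication $A\times B\to D$ is a diffeomorphism.

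**Previous results.** For a global double, Spies [Sp] puts a Heisenberg double on every edge of a ribbon graph. He imposes flatness at all vertices and faces outside $n$ chosen sites. The associated surface $S$ has $n$ boundary circles. He proves:

* **(S1)** If $n\ge1$, the invariant functions on the constraint locus form the Poisson algebra of functions on $\operatorname{Hom}(\pi_1S,D)/D$ [Sp, §3.6].
* **(S2)** If all vertices and faces are paired into sites, and neither the graph nor its dual has loops, the product of Heisenberg doubles is isomorphic to the Fock–Rosly space [Sp, §3.5].

He poses the closed case $n=0$, which corresponds to the ground state, as an open problem. For non-global doubles he obtains (S2) only near the unit.

These are the most general results I know. For $SL_2(\mathbb C)$ with its Iwasawa factorization, Bonzom, Dupuis, Girelli and Livine [BDGL] reduced the closed model to a one-vertex graph. Dupuis, Livine and Pan [DLP] recovered Goldman's bracket on the torus for this group and anticipated the same for other surfaces. The earlier decouplings of Alekseev–Malkin [AM] and Frolov [Fr] use a different presentation, with one Heisenberg double per handle.

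**New results.**

* **Theorem A** proves (S1) for every $n\ge0$, every ribbon graph and every connected $D$. The subgroups need not be closed, and $AB$ need not be dense.
* **Theorem B** extends (S2) to any nonempty set of sites. For non-global doubles it replaces a neighbourhood of the unit by a dense open set.
* **Theorem C** treats Spies's own, set-theoretic, algebra of observables on closed surfaces. It is always the expected commutative algebra. It is the expected Poisson algebra for simply connected complex semisimple $D$, in every genus. In general, however, the bracket does not descend to it.

Theorem A uses two refinements of the model, and neither changes anything in Spies's setting. Functions are taken modulo the ideal generated by the constraints, as in [SW]. Each corner of the graph also carries a discrete label, an open $(A,B)$-double coset. Theorem C(3) and Proposition D show that neither refinement can simply be dropped.

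Our edge spaces are Ševera's polygon spaces [Se], which generalize the Lu–Weinstein groupoid [LW]. Computing brackets by intersection numbers goes back to Goldman [G2]; see [LS] for the version with marked points. The use of generic reductions of structure group is in the spirit of [FG].

## 2. The model and the theorems

### 2.1 Singular spaces

A *space* $T$ is locally the zero set of finitely many smooth functions on a manifold. Its sheaf $\mathcal O_T$ consists of smooth functions modulo the ideal these equations generate. Morphisms are locally induced by smooth maps respecting the ideals. These are the locally finitely presented $C^\infty$-schemes [J], and they admit fibre products.

We write $|T|$ for the underlying topological space. The module $\Omega^1_T$ consists of ambient 1-forms modulo the equations and their differentials. A *family* of points is a morphism from some space. Identities that follow from the group axioms and the defining equations hold for families.

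### 2.2 Sectors

Throughout, $D$ is connected or $D=AB$. Put
$$D^\circ=\{g\in D:\ \mathfrak a\oplus\operatorname{Ad}_g\mathfrak b=\mathfrak d\}.$$
This is the nonvanishing locus of an analytic function, and it contains $AB$. Hence **$D^\circ$ is open and dense**.

The set $D^\circ$ is a union of $(A,B)$-double cosets. For $\sigma\in D^\circ$, the orbit map $(a,b)\mapsto a\sigma b^{-1}$ has invertible differential, so it is a covering of the open set $A\sigma B$. Choose a set $\Lambda\ni1$ of representatives of these double cosets. Then
$$A\times\Lambda\times B\to D^\circ,\qquad (a,\sigma,b)\mapsto a\sigma b^{-1}\tag{1}$$
is a surjective covering map.

For a global double, $\Lambda=\{1\}$. The same holds when $D,A,B$ are connected complex groups, because $D^\circ$ is then connected.

### 2.3 The surface

Let $\Gamma$ be a connected ribbon graph with vertices $V$, edges $E\neq\emptyset$ and faces $V^*$, cellularly embedded in a closed oriented surface. Represent each face by its centre, and call the elements of $N=V\sqcup V^*$ *nodes*. Through each corner of each face, draw a *link* from the vertex to the centre. The links cut the surface into quadrilaterals, one for each edge.

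Choose $n\ge0$ links $v_iv_i^*$ with pairwise disjoint endpoints. These are the *sites*. Slit the surface along them to obtain $S$. Each of its $n$ boundary circles consists of two links and two nodes.

A *dart* $c$ is an oriented link of $S$, with origin $o(c)$ and reverse $\bar c$. An angle $\theta$ of a quadrilateral lies between two darts $\theta^-,\theta^+$ with the same origin, in counterclockwise order. Number the angles $\theta_1,\dots,\theta_4$ of each quadrilateral **clockwise**, with $\theta_1$ at the target of its edge. The side from $\theta_i$ to $\theta_{i+1}$ is then $\theta_i^+$, and its reverse is $\theta_{i+1}^-$.

Put $H_x=A$ for $x\in V$ and $H_x=B$ for $x\in V^*$. Write $\mathfrak h_x$ for the Lie algebra of $H_x$.

### 2.4 The phase space

A point of $K$ consists of

* a label $\sigma_c\in\Lambda$ for each dart from $V$ to $V^*$, with $\sigma_{\bar c}=\sigma_c^{-1}$;
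* an element $h_\theta\in H_x$ for each angle $\theta$ at each node $x$.

In each quadrilateral, writing $h_i=h_{\theta_i}$ and $\sigma_i=\sigma_{\theta_i^+}$, we require
$$h_1\sigma_1h_2\sigma_2h_3\sigma_3h_4\sigma_4=1.\tag{2}$$
For fixed labels, $K$ is thus a direct product over $E$.

Consider one factor. Let $\mathfrak h_i$ be the subalgebra at $\theta_i$, and put
$$P_i=h_1\sigma_1\cdots h_{i-1}\sigma_{i-1},\qquad \ell_i=\operatorname{Ad}_{P_i}\mathfrak h_i,\qquad \eta_i=\operatorname{Ad}_{P_i}(dh_i\,h_i^{-1}).$$
Cyclically consecutive Lagrangians $\ell_i$ are complementary. So (2) defines a manifold, and the $\eta_i$ identify its tangent space with $\{\xi\in\bigoplus\ell_i:\sum\xi_i=0\}$. Define
$$\omega(\xi,\xi')=\sum_{i<j}\langle\xi_i,\xi'_j\rangle .$$

**Lemma 1** (cf. [Se]). *The form $\omega$ is symplectic.*

*Proof.* It is skew because $\sum\xi_i=0$ and each $\ell_i$ is isotropic.

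Let $\chi$ be the Cartan 3-form. The Polyakov–Wiegmann identity [AMM] says that $(gg')^*\chi-g^*\chi-g'^*\chi$ is a fixed nonzero multiple of $d\langle g^{-1}dg\wedge dg'g'^{-1}\rangle$. Iterating it along (2) shows that $d\omega$ is a multiple of $\sum_i(h_i\sigma_i)^*\chi$. This vanishes because the $\mathfrak h_i$ are isotropic subalgebras.

Any covector has the form $\xi'\mapsto\sum\langle y_j,\xi_j'\rangle$. Let $\zeta_j$ be the unique point of $(y_j+\ell_j)\cap(y_{j+1}+\ell_{j+1})$, with indices modulo 4. Then $\xi_j=\zeta_j-\zeta_{j-1}$ defines a tangent vector, and
$$\omega(\xi,\xi')=\sum_j\langle\zeta_{j-1}-\zeta_0,\xi'_j\rangle=\sum_j\langle y_j,\xi'_j\rangle.$$
So $\omega$ is nondegenerate. ∎

Give $K$ the product form, again called $\omega$. Set $dF=\omega(\xi^F,\cdot)$ and $\{F,F'\}=\omega(\xi^{F'},\xi^F)$.

### 2.5 Constraints and gauge moves

At a node $x$, list the darts counterclockwise as $c_0,\dots,c_m$. At an interior node, $c_m=c_0$ is an arbitrarily chosen first dart. At a boundary node, $c_0$ and $c_m$ are the boundary darts. In this context $h_j$ denotes the variable between $c_{j-1}$ and $c_j$. Put $\mu_x=h_1\cdots h_m$.

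The *constraint space* $Z\subset K$ is defined by $\mu_x=1$ at all interior nodes.

A *gauge move* at any node $x$ acts on $Z$ as follows. Choose $t\in D$ and factorizations
$$t\,h_1\cdots h_j\,\sigma_{c_j}=k_j\,\sigma'_{c_j}\,l_j^{-1}\qquad(0\le j\le m),\tag{3}$$
where $k_j\in H_x$, $l_j\in H_{o(\bar c_j)}$, and the $\sigma'_{c_j}$ are new labels. If $x$ is interior, use the same factorization for $j=0$ and $j=m$.

Replace $h_j$ by $k_{j-1}^{-1}k_j$. Replace every other $h_\theta$ by $l_{\theta^-}^{-1}h_\theta l_{\theta^+}$, where $l_{\bar c_j}=l_j$ and $l_c=1$ for all other darts. Lemma 3 shows that the result lies in $Z$.

A section $f$ of $\mathcal O_Z$ is *invariant* if $f\circ z=f\circ z'$ for any two families related by a family of gauge moves. Conjugation invariance on the space
$$M=\operatorname{Hom}(\pi_1(S,x_0),D),\qquad x_0\in N,$$
is likewise defined with families.

For $z\in Z$, set $u_{c_j}=h_1\cdots h_j$ at every node, and put
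$$g_c=u_c\,\sigma_c\,u_{\bar c}^{-1}.\tag{4}$$
This is a flat connection (Lemma 2). Its holonomy defines a morphism $\rho:Z\to M$.

### 2.6 Comparison with Spies's model

Write $X=X_{\mathfrak a}+X_{\mathfrak b}$ for $X\in\mathfrak d$, and put
$$r(X,X')=\tfrac12\big(\langle X_{\mathfrak b},X'_{\mathfrak a}\rangle-\langle X_{\mathfrak a},X'_{\mathfrak b}\rangle\big).$$
On a factor with trivial labels, $g=h_1h_2$ is a local diffeomorphism to $D$. Let $dF=\langle X,dg\,g^{-1}\rangle=\langle X,\eta_1+\eta_2\rangle$ and $Y=\operatorname{Ad}_g^{-1}X$. The proof of Lemma 1 gives
$$\xi^F=(X_{\mathfrak a},\,-\operatorname{Ad}_gY_{\mathfrak b},\,-\operatorname{Ad}_gY_{\mathfrak a},\,X_{\mathfrak b}).$$
Hence $\{F,F'\}=-r(X,X')-r(Y,Y')$, which is the Heisenberg double bracket.

Suppose the double is global, and write $g=\pi_-(g)\pi_+(g)\in AB$. Then $K$ is Spies's phase space, with $G_-=A$ and $G_+=B$, and the $\mu_x$ are his vertex and face holonomies. A move is unchanged if $t$ is multiplied on the left by an element of $H_x$.

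* At a vertex we may take $t\in B$. An edge arriving in the $j$-th angle is multiplied on the left by $l_{j-1}^{-1}=\pi_+(th_1\cdots h_{j-1})$.
* At a face we may take $t=a\mu_x^{-1}$ with $a\in A$. An edge whose right side is the $j$-th angle is multiplied on the right by $l_j=\pi_-(h_{j+1}\cdots h_ma^{-1})$.

The opposite orientations follow by inversion. These are Spies's vertex and face actions.

### 2.7 Statements

The Goldman–Fock–Rosly bracket of invariant functions on $M$ is recalled in §4.1.

**Theorem A.** *For every $\Gamma$ and every $n\ge0$:*

1. *The map $\rho$ induces a homeomorphism $|Z|/\text{gauge moves}\to|M|/D$. Any two equivalent points are joined by at most $2|V|+|V^*|$ moves.*
2. *For every invariant open $U\subset M$, pullback is an isomorphism $\rho^*:\mathcal O(U)^D\to\mathcal O(\rho^{-1}U)^{\rm inv}$.*
3. *Let $\phi,\phi'\in\mathcal O(U)^D$, and let smooth functions $F,F'$ on $K$ locally represent $\rho^*\phi,\rho^*\phi'$. Then $\{F,F'\}$ represents $\rho^*\{\phi,\phi'\}$.*

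*In particular, the bracket of $K$ descends to $\mathcal O(Z)^{\rm inv}$, and*
$$\mathcal O(Z)^{\rm inv}\cong\mathcal O\big(\operatorname{Hom}(\pi_1S,D)\big)^D$$
*as Poisson algebras.*

For $n\ge1$, let $M_{\rm fr}=\operatorname{Hom}(\Pi_1(S,\{v_1,\dots,v_n\}),D)$, with its Fock–Rosly bracket. Let $b_i$ be the first dart at $v_i$. Let $Z_1\subset Z$ be the open and closed subset where all $\sigma_{b_i}=1$. The holonomies of (4) define $\Phi:Z_1\to M_{\rm fr}$.

**Theorem B.** *The space $Z_1$ is a manifold, and $\Phi$ is a submersion with dense open image. If $F,F'$ extend $\Phi^*\phi,\Phi^*\phi'$, then*
$$\{F,F'\}|_{Z_1}=\Phi^*\{\phi,\phi'\}_{FR}.$$
*If every node belongs to a site, $\Phi$ is a Poisson covering of a dense open subset of the Fock–Rosly space $D^E$. For a global double it is then a diffeomorphism onto $D^E$.*

Let $\mathcal A^{\rm set}$ be the algebra of real-valued functions on $|Z|$ that extend smoothly to $K$ and are constant on gauge classes. For a global double this is Spies's algebra $\mathcal A(\Gamma,L)$, whose definition also makes sense for $n=0$. Define $C^\infty(|M|)^D$ in the same way, embedding $M$ in a power of $D$.

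**Theorem C.**

1. *The map $\rho^*:C^\infty(|M|)^D\to\mathcal A^{\rm set}$ is an isomorphism of commutative algebras.*
2. *Suppose the open set $M^{\rm reg}$ on which the space $M$ is a manifold is dense. Then the bracket descends to $\mathcal A^{\rm set}$, and it corresponds to the continuous extension of the Goldman bracket from $M^{\rm reg}$. This hypothesis holds if $n\ge1$. It also holds for all closed surfaces if $D$ is a simply connected complex semisimple group.*
3. *There is a simply connected global double for which the bracket does not descend to $\mathcal A^{\rm set}$ for any graph on the closed torus.*

**Proposition D.** *There is a Manin triple for $D=\widetilde{SL_2(\mathbb R)}\times\mathbb R$ with the following property. For every graph and choice of sites with $\pi_1S\ne1$, some nonzero $\phi\in\mathcal O(M)^D$ pulls back to zero on the part of $Z$ where all labels are trivial.*

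## 3. Gauge classes

Let $R$ be the space of flat connections. Its points are assignments $c\mapsto g_c\in D$ with $g_{\bar c}=g_c^{-1}$ and product $1$ around each quadrilateral. The group $D^N$ acts by
$$(\gamma\cdot g)_c=\gamma_{o(c)}\,g_c\,\gamma_{o(\bar c)}^{-1}.$$
A spanning tree identifies $R$ with $M\times D^{|N|-1}$. Two families of connections are gauge equivalent exactly when their holonomies are conjugate.

Let $R^\circ\subset R$ be the open set where $g_c\in D^\circ$ for all darts from $V$ to $V^*$. Let $W$ be the space of labels $\sigma$ and elements $u_c\in H_{o(c)}$, one for each dart, such that (4) is flat. Formula (4) defines $q:W\to R$.

**Lemma 2.** *The map $q$ is a covering of $R^\circ$, and in particular a local isomorphism of spaces. The formula $h_\theta=u_{\theta^-}^{-1}u_{\theta^+}$ defines a map $p:W\to Z$, which is the projection of a product decomposition $W\cong Z\times\prod_xH_x$.*

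*Proof.* The map $q$ is the pullback to $R^\circ$ of a product of copies of (1), one for each link.

In a quadrilateral, the product of the four $g_{\theta_i^+}$ is the conjugate of the left side of (2) by $u_{\theta_1^-}$. So flatness is equivalent to (2).

At a node, the equations $h_j=u_{c_{j-1}}^{-1}u_{c_j}$ say that $u_{c_j}=u_{c_0}h_1\cdots h_j$. Here $u_{c_0}$ is free. The only consistency condition is $\mu_x=1$ at interior nodes. ∎

Let $s:Z\to W$ be the section with all $u_{c_0}=1$. Then $\rho$ is the holonomy of $q\circ s$. Different lifts of a family in $Z$ give gauge equivalent connections.

**Lemma 3.** *Gauge moves preserve $Z$. Two families in $Z$ differ by a move at $x$ exactly when they have lifts $w,w'$ to $W$ such that $q(w')$ is a gauge transform of $q(w)$ at $x$ alone, and $w,w'$ agree on all links not incident with $x$. In particular, moves conjugate $\rho$.*

*Proof.* Given a move and a lift $w=(\sigma,u)$, put $u'_{c_j}=k_j$ and $u'_{\bar c_j}=u_{\bar c_j}l_j$. Use the new labels, and leave the other links unchanged. By (3),
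$$g'_{c_j}=t\,u_{c_0}^{-1}g_{c_j}.$$
So $g'$ is a gauge transform of $g$ at $x$, and $w'\in W$. The family $p(w')\in Z$ is the result of the move.

Conversely, given $w,w'$ related by $\gamma_x$, take $t=\gamma_xu_{c_0}$, $k_j=u'_{c_j}$ and $l_j=u_{\bar c_j}^{-1}u'_{\bar c_j}$. ∎

**Lemma 4.**

(a) *Every point of $M$ has a neighbourhood $U'$ and a morphism $z:U'\to Z$ such that $\rho\circ z$ is conjugate to the inclusion.*

(b) *Two families in $Z$ with conjugate holonomies are joined, locally on the parameter space, by $2|V|+|V^*|$ moves.*

*Proof.* (a) Extend the universal representation to a family $g$ of connections that is trivial on a spanning tree. At the given point, we seek $\delta\in D^V$ with $\delta\cdot g\in R^\circ$. This requires each $\delta_v$ to lie in finitely many translates of the dense open set $D^\circ$, so such a $\delta$ exists. Lift $\delta\cdot g$ locally through $q$, and apply $p$.

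(b) Choose lifts $w,w'$. Their connections are $g$ and $(\gamma,\gamma^*)\cdot g$, for families $\gamma$ in $D^V$ and $\gamma^*$ in $D^{V^*}$. Fix a parameter value. As in (a), choose a constant $\delta\in D^V$ such that both middle terms of
$$g,\qquad(\delta,1)\cdot g,\qquad(\delta,\gamma^*)\cdot g,\qquad(\gamma,\gamma^*)\cdot g$$
lie in $R^\circ$ at that value. Lift them locally to $W$.

Consecutive terms differ by a gauge transformation supported on one of the sets $V$, $V^*$. Go through the nodes of that set one at a time. At each node, replace the data on its links by the data of the next lift. Every link has exactly one endpoint in the set. So each step gauge transforms the connection at one node, and gives a family in $W$. By Lemma 3, each step is a move. ∎

**Proof of Theorem A(1) and A(2).** Lemmas 3 and 4 show that $\rho$ induces a continuous bijection of quotients, and they give the bound on moves. The local maps $z$ of Lemma 4(a) show that the inverse is continuous.

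Pullbacks of invariant functions are invariant by Lemma 3. Conversely, let $f$ be invariant. By Lemma 4(b),
$$f\circ z_1=f\circ z_2\quad\text{whenever }\rho\circ z_1\text{ and }\rho\circ z_2\text{ are conjugate.}\tag{5}$$
Define $\phi=f\circ z$ locally on $U$, with $z$ from Lemma 4(a). We apply (5) three times:

* Applied to two choices of $z$, it shows that the local definitions agree.
* Applied to the lifts of two conjugate families in $U$, it shows that $\phi$ is invariant.
* Applied to $z\circ\rho$ and the identity, it shows that $\rho^*\phi=f$.

Finally, every invariant $\phi$ satisfies $\phi=(\rho^*\phi)\circ z$ locally, so $\rho^*$ is injective. ∎

## 4. The brackets

### 4.1 Gradients and intersection numbers

For a nonempty $N'\subset N$, put $R_{N'}=\operatorname{Hom}(\Pi_1(S,N'),D)$. The spaces $R$, $M$ and $M_{\rm fr}$ are of this form. Fix a point, and let $\Bbbk$ be either its local ring or its residue field $\mathbb R$.

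The universal connection defines a local system $\mathcal L$ with fibre $\mathfrak d\otimes\Bbbk$. For a path $c$, the map $\operatorname{Ad}_{g_c}$ transports from the end of $c$ to its origin. A chain $c\otimes\zeta$ has its coefficient written at the origin. Its *outflow* is $\zeta$ at the origin and $-\operatorname{Ad}_{g_c}^{-1}\zeta$ at the end. Write $\Xi_x(C)$ for the total outflow of a chain $C$ at $x$.

The formula
$$\kappa(c\otimes\zeta)=\langle\zeta,\,dg_c\,g_c^{-1}\rangle$$
respects concatenation and reversal of paths. It defines an isomorphism
$$\kappa:H_1(S,N';\mathcal L)\xrightarrow{\ \sim\ }\Omega^1_{R_{N'}}\otimes\Bbbk .$$
To see this, collapse a spanning forest to obtain a 2-complex with vertex set $N'$. Then $\kappa$ identifies cellular 1-chains with ambient 1-forms. It identifies boundaries of 2-chains with combinations of the differentials of the flatness equations.

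Define the *gradient* $\nabla\phi=\kappa^{-1}(d\phi)$. It is compatible with pullback along $R\to R_{N'}$. If $g$ is replaced by $\gamma\cdot g$, differentiation gives
$$\kappa_{\gamma\cdot g}(\operatorname{Ad}_\gamma C)=\kappa_g(C)+\sum_x\langle\Xi_x(C),\gamma_x^{-1}d\gamma_x\rangle .\tag{6}$$

Let $\phi\in\mathcal O(U)^D$. Apply (6) on $D\times U$ to $C=\operatorname{Ad}_\gamma^{-1}\nabla\phi(\gamma\cdot g)$. The left side is $d\phi(g)$. Comparing the components along $D$ and along $U$ shows that $\nabla\phi$ has no outflow and is equivariant. In particular, $\nabla\phi\in H_1(S;\mathcal L)$.

For classes $C,C'$ with outflow only at boundary nodes, put
$$I(C,C')=\tfrac12\,(C\cdot C'_++C\cdot C'_-).$$
Here $C'_\pm$ is obtained by sliding the endpoints of $C'$ slightly along $\partial S$ in the two directions. The dot is the intersection number, with coefficients paired by $\langle\,,\rangle$. On absolute classes, $I$ is the ordinary intersection pairing.

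The *Goldman–Fock–Rosly bracket* is
$$\{\phi,\phi'\}=I(\nabla\phi,\nabla\phi')\in\mathcal O(U)^D.\tag{7}$$
For class functions of holonomies, this is Goldman's formula [G2]. At smooth points of the moduli space of a closed surface, Poincaré duality identifies it, up to the usual sign convention, with the bracket of the cup-product symplectic form [G1].

**Lemma 5.** *Suppose that $C,C'$ as above are supported on an embedded graph meeting $\partial S$ only in nodes. Number the half-edges at each vertex counterclockwise, starting at the boundary if the vertex lies on it. Let $\xi_i,\xi'_i$ be the outflows along them. Then*
$$I(C,C')=\sum_{\rm vertices}\ \tfrac12\sum_{i,j}\operatorname{sgn}(j-i)\,\langle\xi_i,\xi'_j\rangle.\tag{8}$$

*Proof.* Thicken the graph to discs and bands. At a boundary vertex, treat the contact with $\partial S$ as an extra half-edge numbered $0$, with outflow $-\sum\xi_i$, and likewise for $C'$. The outflows of each chain now sum to zero in every disc.

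Run $C$ and $C'$ along disjoint parallel strands in each band, so that they meet only in the discs. Suppose they leave a disc at points $p_i$ and $p'_j$, linearly ordered counterclockwise. Their intersection number in that disc is
$$\tfrac12\sum_{i,j}\operatorname{sgn}(p'_j-p_i)\langle\xi_i,\xi'_j\rangle.$$
By bilinearity it suffices to check this for two chords. There the expression is zero unless the endpoints interlace, and otherwise it is the signed pairing of the coefficients.

Now average with the arrangement in which all pairs of strands are interchanged. The terms with $i=j$ cancel. The remaining terms involving the index $0$ sum to zero. This leaves (8). ∎

By (8), the Fock–Rosly bracket [FR] on $M_{\rm fr}$, in the conventions of [Sp, §2.4], is
$$\{\phi,\phi'\}_{FR}=I(\nabla\phi,\nabla\phi')-\sum_i r\big(\Xi_{v_i}(\nabla\phi),\Xi_{v_i}(\nabla\phi')\big).\tag{9}$$
On invariant functions it reduces to (7). So for $n\ge1$, (7) is the bracket in (S1).

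### 4.2 The lattice bracket is an intersection number

Since $q:W\to R$ is a local isomorphism, functions on $W$ have gradients in $H_1(S,N;\mathcal L)$.

**Proposition 6.** *Work over the local ring or the residue field of a point of $W$. Let $F,F'$ be smooth functions near its image in $K$. If $\nabla p^*F$ and $\nabla p^*F'$ have no outflow at interior nodes, then*
$$p^*\{F,F'\}=I(\nabla p^*F,\nabla p^*F').$$

*Proof.* Fix a quadrilateral. Write $u_i^\pm=u_{\theta_i^\pm}$ and $g_i=g_{\theta_i^+}$. The maps
$$\tau_i=\operatorname{Ad}\big(P_i(u_i^-)^{-1}\big)$$
satisfy $\tau_{i+1}=\tau_i\operatorname{Ad}_{g_i}$. So they trivialize $\mathcal L$ over the quadrilateral, and $\tau_i\mathfrak h_i=\ell_i$.

The 1-forms $\nu_i^\pm=\tau_i\big(du_i^\pm(u_i^\pm)^{-1}\big)$ take values in $\ell_i$. Differentiating $h_i=(u_i^-)^{-1}u_i^+$ and $g_i=u_i^+\sigma_i(u_{i+1}^-)^{-1}$ gives
$$\eta_i=\nu_i^+-\nu_i^-,\qquad \tau_i(dg_i\,g_i^{-1})=\nu_i^+-\nu_{i+1}^-.$$

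Let $\xi$ be the component of $\xi^F$ in this quadrilateral. Put $\zeta_j=\xi_1+\dots+\xi_j$, so that $\zeta_0=\zeta_4=0$. Since $\ell_j$ is isotropic, $\langle\zeta_{j-1},\nu_j^+\rangle=\langle\zeta_j,\nu_j^+\rangle$. The contribution of the quadrilateral to $d(p^*F)$ is therefore
$$\sum_j\langle\zeta_{j-1},\eta_j\rangle=\sum_j\langle\zeta_j,\nu_j^+-\nu_{j+1}^-\rangle=\kappa\Big(\sum_j\theta_j^+\otimes\zeta_j\Big).$$

Let $\varepsilon_j$ be a spoke from the angle $\theta_j$ to the centre of the quadrilateral. The side $\theta_j^+$ is homologous to $\varepsilon_j-\varepsilon_{j+1}$. Hence
$$\nabla p^*F=\sum_{\rm quadrilaterals}\ \sum_j\varepsilon_j\otimes\xi_j ,$$
and likewise for $F'$.

Apply Lemma 5 to the graph formed by all spokes. At a node $x$, every outflow of either chain lies in the isotropic submodule $\mathfrak h_x\otimes\Bbbk$. So nodes contribute nothing.

At the centre of a quadrilateral, the outflows are $-\xi_j$ and $-\xi'_j$, numbered clockwise. The centre contributes
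$$\tfrac12\sum_{i,j}\operatorname{sgn}(i-j)\langle\xi_i,\xi'_j\rangle=\omega(\xi',\xi).$$
The sum over all quadrilaterals is $p^*\{F,F'\}$. ∎

**Proof of Theorem A(3).** By invariance of $\phi$, the function $p^*F$ is the pullback of $\phi$ along $W\to R\to M$. Its gradient is therefore the absolute class $\nabla\phi$. The same holds for $F'$.

Proposition 6, applied over the local rings of $W$, gives $p^*\{F,F'\}=p^*\rho^*\{\phi,\phi'\}$. Now pull back by $s$. The Jacobi identity on invariant functions is inherited from $K$. ∎

### 4.3 Proof of Theorem B

For $n\ge1$, the space $M$ is a power of $D$. So $W$ is a manifold. So is $Z$, being a fibre of the submersion $W\to\prod H_x$.

Define $W_1\subset W$ by $\sigma_{b_i}=u_{b_i}=u_{\bar b_i}=1$ for all $i$. Define $R_1\subset R$ by $g_{b_i}=1$ for all $i$. Then
$$W_1\cong Z_1\times\prod_{x\ \rm interior}H_x,\qquad R_1\cong M_{\rm fr}\times D^{|N|-2n}.$$
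The map $q$ restricts to a covering $W_1\to R_1\cap R^\circ$. On $W_1$, the map $\Phi\circ p$ is $q$ followed by projection to $M_{\rm fr}$. Hence $\Phi$ is a submersion.

If $D=AB$, then $R^\circ=R$. If $D$ is connected, then $R_1$ is a connected analytic manifold. Its subset $R_1\cap R^\circ$ is the nonvanishing locus of an analytic function, and it contains the trivial connection. In both cases $R_1\cap R^\circ$ is dense in $R_1$, so $\Phi$ has dense image.

If there are no interior nodes, then $Z_1=W_1$ is open in $K$ and $R_1=M_{\rm fr}$. Moreover $M_{\rm fr}=D^E$, because $S$ retracts onto $\Gamma$. So $\Phi=q$ is a covering of a dense open subset of $D^E$. For a global double it is a bijection onto $D^E$.

It remains to compare the brackets. On $p^{-1}Z_1$, the map $\Phi\circ p$ gauge transforms $q(w)$ by $u_{b_i}^{-1}$ at each $v_i$ and then takes holonomies. At a point of $W_1$ we have $dg_{b_i}=du_{b_i}-du_{\bar b_i}$ as forms on $W$. Hence $du_{b_i}=(dg_{b_i})_{\mathfrak a}$. Writing $\Xi_i=\Xi_{v_i}(\nabla\phi)$, formula (6) gives
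$$\nabla p^*F=\nabla\phi-\sum_i b_i\otimes(\Xi_i)_{\mathfrak b}.$$

Represent $\nabla\phi$ and $\nabla\phi'$ on a graph meeting $\partial S$ only at the $v_i$. Add the arcs $b_i$, with their interiors pushed slightly into $S$. Each $b_i$ is the first half-edge at $v_i$ and the only one at $v_i^*$. By (8), the added term at $v_i$ changes $I$ by
$$\tfrac12\big(-\langle(\Xi_i)_{\mathfrak b},\Xi'_i\rangle+\langle\Xi_i,(\Xi'_i)_{\mathfrak b}\rangle\big)=-r(\Xi_i,\Xi'_i).$$
Proposition 6 now gives exactly (9). ∎

## 5. Set-theoretic observables: proof of Theorem C

### Part (1)

Repeat the proof of Theorem A(2) with points in place of families. The descended function is locally $F\circ z$, so it is locally the restriction of a smooth function. Partitions of unity give global smooth extensions on both sides. ∎

### Part (2)

Put $Z^{\rm reg}=\rho^{-1}M^{\rm reg}$. By Lemma 2, the map $W\to M$ is locally the projection of a product with a manifold. Hence $p^{-1}Z^{\rm reg}$ is a manifold and is dense in $W$. It follows that $Z^{\rm reg}$ is dense in $Z$, and that sections of $\mathcal O_Z$ over it are determined by their values.

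Let $F,F'$ restrict to $\rho^*\phi,\rho^*\phi'\in\mathcal A^{\rm set}$. Theorem A with $U=M^{\rm reg}$ gives $\{F,F'\}=\rho^*\{\phi,\phi'\}$ on $Z^{\rm reg}$. By continuity, the restriction of $\{F,F'\}$ to $|Z|$ depends only on $\phi$ and $\phi'$.

Every gauge move extends continuously to nearby points: keep $t$ fixed and continue the factorizations (3). By density, the restriction of $\{F,F'\}$ is therefore invariant. This proves the first assertion.

If $n\ge1$ or $S$ is a sphere, then $M$ is a manifold. Now let $D$ be a simply connected complex semisimple group, and let $S$ be closed of positive genus. The variety $\operatorname{Hom}(\pi_1S,D)$ is irreducible, by Richardson [R] in genus one and by Li [Li] in higher genus. So it suffices to find one smooth point of the scheme. Let $t$ be a regular element of a maximal torus $T$.

In genus one, the commutator map has complex rank $\dim D-\dim T$ at $(t,1)$. The tangent space thus has dimension $\dim D+\dim T$. This is the dimension of the union of the conjugates of $T\times T$, so the point is smooth.

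In higher genus, use standard generators with relation $\prod[a_i,b_i]=1$. Send $a_1$ to $t$, send $a_2$ to a representative of a Coxeter element, and send the other generators to $1$. This representation fixes no nonzero vector of $\mathfrak d$. The relation map is therefore a submersion there [G1]. ∎

### Part (3)

Singular reduction procedures are known to disagree in general [AGJ]. We construct such a disagreement in this model, using a Zariski tangent vector field that is not tangent to the underlying set.

**The group.** Let $U_0=\mathbb R^4$, with basis $e_i$ and dual basis $e^i$. Let $P=\operatorname{span}(e_1,e_2)$. Define $L$ by $Le_1=e_3$, $Le_2=e_4$ and $Le_3=Le_4=0$. Put
$$J=\operatorname{span}(e_1\wedge e_2,\ e_3\wedge e_2+e_1\wedge e_4),$$
and let $U_1\subset\Lambda^2U_0^*$ be the annihilator of $J$. For $\alpha\in U_1$ and $x,y\in P$,
$$\alpha(x,y)=0,\qquad\alpha(Lx,y)+\alpha(x,Ly)=0.\tag{10}$$

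On $\mathsf U=U_0\oplus U_1$ define the alternating 3-form
$$\Theta\big((x,\alpha),(y,\beta),(z,\gamma)\big)=\alpha(y,z)+\beta(z,x)+\gamma(x,y).$$
Let $\mathfrak d=\mathsf U\oplus\mathsf U^*$, with its natural pairing. Make $\mathsf U^*$ central, and set $[\mathbf x,\mathbf y]=\Theta(\mathbf x,\mathbf y,\cdot)$ for $\mathbf x,\mathbf y\in\mathsf U$. This is a two-step nilpotent Lie algebra, and the pairing is invariant.

With annihilators taken in $\mathsf U^*$, the subspace $\mathfrak a=U_1\oplus U_1^\perp$ is a Lagrangian abelian ideal. The subspace $\mathfrak b=U_0\oplus U_0^\perp$ is a complementary Lagrangian subalgebra. So the simply connected group $D=A\rtimes B$ is a global double.

**The representations.** Write a pair of group elements as $\big(\exp(\mathbf x+\mathbf p),\exp(\mathbf y+\mathbf q)\big)$, with $\mathbf x=(x,\alpha)$, $\mathbf y=(y,\beta)$ and $\mathbf p,\mathbf q\in\mathsf U^*$. The pair commutes exactly when $\Theta(\mathbf x,\mathbf y,\cdot)=0$, that is,
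$$x\wedge y\in J,\qquad\alpha(y,\cdot)=\beta(x,\cdot).\tag{11}$$
Taking wedge squares shows that the decomposable elements of $J$ are the multiples of $e_1\wedge e_2$. Thus (11) and $x\wedge y\ne0$ force $x,y\in P$.

Conjugation fixes $\mathbf x$ and $\mathbf y$. It adds $\big(\Theta(\mathbf u,\mathbf x,\cdot),\Theta(\mathbf u,\mathbf y,\cdot)\big)$ to $(\mathbf p,\mathbf q)$, for some $\mathbf u\in\mathsf U$.

**The vector field.** Let $O\subset\mathsf U^2$ be the open set where $x\wedge y\ne0$ and $e^2(y)\ne0$. Put $\lambda=\beta(Lx,\cdot)-\alpha(Ly,\cdot)$. On $O$ there is a unique
$$\dot\alpha\in\operatorname{span}(e^2\wedge e^4,\ e^1\wedge e^4+e^2\wedge e^3)\subset U_1$$
with $\dot\alpha(y,e_k)=\lambda(e_k)$ for $k=3,4$. It is smooth on $O$, since this linear system has determinant $\pm e^2(y)^2$. Put $\dot{\mathbf x}=(Lx,\dot\alpha)$ and $\dot{\mathbf y}=(Ly,0)$.

Consider a solution of (11) in $O$. For $z\in P$, equations (10) and (11) give
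$$\lambda(z)=\alpha(y,Lz)-\beta(x,Lz)=0=\dot\alpha(y,z).$$
So $\dot\alpha(y,\cdot)=\lambda$ on all of $U_0$. Together with (10), this yields
$$\Theta(\dot{\mathbf x},\mathbf y,\cdot)+\Theta(\mathbf x,\dot{\mathbf y},\cdot)=0.\tag{12}$$

**The functions.** Choose $\psi\in C_c^\infty(O)$ equal to $1$ near $(\mathbf x,\mathbf y)=(e_1,e_2)$. On $D^2$ define
$$\phi=\psi\cdot e^3(x),\qquad\phi'=\psi\cdot\big(\mathbf q(\dot{\mathbf x})-\mathbf p(\dot{\mathbf y})\big).$$
The function $\phi$ vanishes on $|M|$. By (12), the function $\phi'$ is constant on conjugacy classes in $|M|$.

Work over the residue field at any point of $|M|$ with $(\mathbf x,\mathbf y)=(e_1,e_2)$. Both gradients are absolute classes, by (6). Let $a,b$ be the generating loops of the torus. Then $\nabla\phi=a\otimes e^3$, where $e^3\in\mathsf U^*$ is a constant section of $\mathcal L$. Write $\nabla\phi'=a\otimes\zeta_a+b\otimes\zeta_b$. We obtain
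$$I(\nabla\phi,\nabla\phi')=(a\cdot b)\,\langle e^3,\zeta_b\rangle=\pm\frac{d}{dt}\Big|_{0}\phi'(\mathbf x,\mathbf p,\mathbf y,\mathbf q+te^3)=\pm e^3(Le_1)=\pm1 .$$

Now take any graph on the torus. Let $F,F'\in C^\infty(K)$ represent $\rho^*\phi,\rho^*\phi'\in\mathcal O(Z)$. By Theorem A(1), some $z\in|Z|$ has holonomy with $(\mathbf x,\mathbf y)=(e_1,e_2)$.

The map $\rho\circ p$ is conjugate to the holonomy of $q$, and the two agree at $s(z)$. So by (6), the gradients of $p^*F$ and $p^*F'$ at $s(z)$ are $\nabla\phi$ and $\nabla\phi'$. Proposition 6 gives $\{F,F'\}(z)=\pm1$. But $F$ represents $0\in\mathcal A^{\rm set}$, and $F'$ represents an element of $\mathcal A^{\rm set}$. So the bracket does not descend. ∎

## 6. The labels are needed: proof of Proposition D

On $\mathfrak{sl}_2(\mathbb R)\oplus\mathbb R$ take the form $\langle(X,s),(Y,t)\rangle=\operatorname{tr}(XY)-2st$. With the standard basis $\mathsf h,\mathsf e,\mathsf f$, put
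$$\mathfrak a=\operatorname{span}\{(\mathsf h,1),(\mathsf e,0)\},\qquad\mathfrak b=\operatorname{span}\{(\mathsf h,-1),(\mathsf f,0)\}.$$
These are complementary Lagrangian subalgebras. Let $A,B$ be the corresponding connected subgroups.

The group $D$ acts, through its first factor, on the universal cover $\mathbb R$ of $\mathbb{RP}^1=\mathbb R/\mathbb Z$. The translation number $\tau:D\to\mathbb R$ is a continuous surjective class function. It is smooth wherever it is not an integer, since those elements are elliptic.

Every element of $A\cup B$ has a fixed point in $\mathbb R$, so it moves each point by less than $1$. A product of $k$ such elements therefore has $|\tau|\le k$.

Since $\pi_1S\neq1$, there is a surjection $\pi_1S\to\mathbb Z$. Let $\ell$ be a loop mapping to $1$. Then evaluation at $\ell$ maps $|M|$ onto $D$. On the part of $Z$ with trivial labels, (4) expresses the holonomy of $\ell$ as a product of $k$ elements of $A\cup B$, where $k$ depends only on the graph, the sites and $\ell$.

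Choose a nonzero $\psi\in C_c^\infty((k+1,k+2))$. Then $\phi(m)=\psi\big(\tau(m(\ell))\big)$ is a nonzero element of $\mathcal O(M)^D$. It vanishes on a neighbourhood of the image of that part of $Z$. ∎

## References

[AGJ] J. Arms, M. Gotay, G. Jennings, *Geometric and algebraic reduction for singular momentum maps*, Adv. Math. 79 (1990).

[AM] A. Alekseev, A. Malkin, *Symplectic structure of the moduli space of flat connections on a Riemann surface*, Comm. Math. Phys. 169 (1995).

[AMM] A. Alekseev, A. Malkin, E. Meinrenken, *Lie group valued moment maps*, J. Differential Geom. 48 (1998).

[BDGL] V. Bonzom, M. Dupuis, F. Girelli, E. Livine, *Deformed phase space for 3d loop gravity and hyperbolic discrete geometries*, arXiv:1402.2323.

[DLP] M. Dupuis, E. Livine, Q. Pan, *q-deformed 3D loop gravity on the torus*, arXiv:1907.11074.

[FG] V. Fock, A. Goncharov, *Moduli spaces of local systems and higher Teichmüller theory*, Publ. Math. IHÉS 103 (2006).

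[FR] V. Fock, A. Rosly, *Poisson structure on moduli of flat connections on Riemann surfaces and the r-matrix*, Amer. Math. Soc. Transl. (2) 191 (1999).

[Fr] S. Frolov, *Physical phase space of lattice Yang–Mills theory and the moduli space of flat connections on a Riemann surface*, arXiv:hep-th/9511018.

[G1] W. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. 54 (1984).

[G2] W. Goldman, *Invariant functions on Lie groups and Hamiltonian flows of surface group representations*, Invent. Math. 85 (1986).

[J] D. Joyce, *Algebraic geometry over $C^\infty$-rings*, Mem. Amer. Math. Soc. 260 (2019).

[Li] J. Li, *The space of surface group representations*, Manuscripta Math. 78 (1993).

[LS] D. Li-Bland, P. Ševera, *Moduli spaces for quilted surfaces and Poisson structures*, arXiv:1212.2097.

[LW] J.-H. Lu, A. Weinstein, *Groupoïdes symplectiques doubles des groupes de Lie–Poisson*, C. R. Acad. Sci. Paris 309 (1989).

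[R] R. W. Richardson, *Commuting varieties of semisimple Lie algebras and algebraic groups*, Compositio Math. 38 (1979).

[Se] P. Ševera, *Moduli spaces of flat connections and Morita equivalence of quantum tori*, arXiv:1106.1366.

[Sp] A. Spies, *Poisson-geometric analogues of Kitaev models*, Comm. Math. Phys. (2021), doi:10.1007/s00220-021-03992-5; arXiv:2002.10285.

[SW] J. Śniatycki, A. Weinstein, *Reduction and quantization for singular momentum mappings*, Lett. Math. Phys. 7 (1983).
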